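\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hxi}{{\widehat{\xi}}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\hkappa}{\widehat{\kappa}}
\newcommand{\nte}{n_{\mathrm{te}}}
\newcommand{\ntr}{n_{\mathrm{tr}}}
\newcommand{\Rdet}{R^{\mathrm{det}}}
\newcommand{\fcv}{\hf^{\mathrm{cv}}}
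\newcommand{\fzs}{\hf^{\mathrm{zs}}}
\newcommand{\fos}{\hf^{\mathrm{os}}}
\newcommand{\pto}{\xrightarrow{\mathrm{p}}}

\title{One good subsample size is enough:\\ A short proof of risk monotonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patil, Kuchibhotla, Wei and Rinaldo showed that cross-validating over subsample sizes removes multiple descents from the asymptotic risk of a general prediction procedure. We give a short, self-contained proof of their theorem. It has two steps: one oracle inequality, which covers additive and multiplicative errors as well as the mean and the median of means, and the rounding of the optimal subsample size to the grid. The proof needs no Bernstein inequality, no subsequences and no analysis of minimizers over grids. It also weakens the hypotheses. A second moment of the loss replaces an exponential moment, and the upper bound uses the risk profile at a single point, with no continuity. The same argument treats the one-step procedure.
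\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When the number of features $p$ is comparable to the number of observations $n$, more data can make a predictor worse. The limiting risk of least squares, for instance, blows up as $p/n$ approaches one and comes down again on the other side \citep{belkin,hastie}. \citet{pkwr}, hereafter PKWR, proposed a general remedy. Their \emph{zero-step procedure} trains a given base procedure on subsamples of many sizes, averages $M$ fits at each size, and lets a small test set choose among the results. Their main theorem reads as follows.

\begin{theorem}[Risk monotonization, informal version; PKWR]\label{thm:informal}
Let $\Rdet(\zeta)$ be the limiting risk of the base procedure at aspect ratio $\zeta$, and let $p/n\to\gamma\in(0,\infty)$. Under a moment condition on the loss, the zero-step predictor satisfies
\[
R(\fzs)\le\min_{\zeta\ge\gamma}\Rdet(\zeta)+o_p(1).
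\]
If $M=1$ and the profile approximates the risk uniformly over the subsample sizes, then equality holds.
\end{theorem}

The minimum is non-decreasing in $\gamma$, whatever the shape of $\Rdet$. In PKWR the result is previewed as Theorem~1.1 and stated formally as Theorem~3.11 (the upper bound) and Remark~3.12 (the equality). Its proof combines two deterministic oracle inequalities (Proposition~2.1), four deviation lemmas built on Bernstein's inequality and median-of-means concentration (Lemmas~2.4, 2.5, 2.9 and 2.10), and a reduction (Lemma~3.8) that rests on four further lemmas about grids, subsequences and limits of minimizers (Lemmas~S.6.1 and S.6.3--S.6.5). This suggests a question:
\begin{center}
\emph{How much of this analysis does the conclusion require?}
\end{center}
We show that one inequality and one rounding step suffice. The formal statement is Theorem~\ref{thm:main}, and Sections~\ref{sec:proofs-cv} and~\ref{sec:proof-main} contain its entire proof.

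\paragraph{Core idea: control only the errors that matter.}
Cross-validation can fail because a poor candidate looks good, or because the best candidate looks poor. The first error must be excluded for all candidates at once. But it is a \emph{downward} deviation of non-negative losses, and a second moment already gives a Gaussian bound for those. The second error concerns one candidate, so a variance computation handles it. Uniform two-sided concentration is never needed.

Likewise, there is no need to find out where the profile is smallest on the grid of subsample sizes. It is enough to exhibit one good grid point, and we get one by rounding the ideal size.

\subsection{Summary of results}

\begin{itemize}
\item \textbf{One oracle inequality.} Proposition~\ref{prop:oracle} bounds the excess risk of the selected predictor divided by a constant plus its own risk. This normalization merges the additive and multiplicative analyses. Treating the mean as a median over one block merges the two risk estimators.
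\item \textbf{Zero-step procedure.} Theorem~\ref{thm:main} gives both halves of Theorem~\ref{thm:informal} under weaker hypotheses than those of PKWR; see Remark~\ref{rem:compare}. Theorem~\ref{thm:general} does the same for their version without proportional asymptotics.
\item \textbf{One-step procedure.} Rounding two sample sizes instead of one gives their second monotonization theorem (Theorem~\ref{thm:onestep}).
\item \textbf{Role of the assumptions.} Two examples, not used in the proofs, show that the equality can fail without uniformity and that the upper bound can fail for test sets of logarithmic size.
\end{itemize}

\subsection{Other related work}

\paragraph{Monotonization of risk.}
The procedures, the monotonization theorems and the use of Jensen's inequality to pass from $M$ subsamples to one are all due to PKWR. The closest later works are \citet{pdk}, who compute and monotonize the risk of bagged predictors, and \citet{du}, who tune ensembles with out-of-bag estimates. Both build on the deviation lemmas of PKWR. We know of no earlier simplification of the original proof. A separate literature seeks monotone learning curves at finite sample sizes for bounded losses \citep{viering,mhammedi,bousquet}.

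\paragraph{One-sided and relative deviations.}
The ingredients of our oracle inequality are known. The Gaussian lower tail for non-negative variables, with its derivation from $e^{-x}\le1-x+x^2/2$, is in \citet{maurer}. That lower and upper deviations should be treated differently is a theme of \citet{mendelson}. One-sided relative bounds for unbounded losses go back to \citet{vapnik}; see \citet{cortes}. Dividing a deviation by a constant plus the risk follows \citet{haussler}. Bounding an expected maximum through exponential moments is standard \citep[Section~2.5]{blm}, as is counting the blocks on either side of a median \citep{lugosi}. Our contribution is to combine these devices so that the rest of the original argument becomes unnecessary. We prove each one where it is used.

\subsection{Organization and notation}

\paragraph{Organization.}
Section~\ref{sec:cv} states the oracle inequality. Sections~\ref{sec:zero} and~\ref{sec:one} apply it to the two procedures, and Section~\ref{sec:discussion} discusses its scope. The proofs are in the Supplement that follows the references.

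\paragraph{Notation.}
The data $\cD_n$ are $n$ i.i.d.\ pairs $(X_i,Y_i)\in\RR^p\times\RR$ with law $P$. Both $p$ and $P$ may depend on $n$. Given a loss $\ell:\RR\times\RR\to[0,\infty)$ and a predictor $f$, put
\[
R(f)=\int\ell(y,f(x))\,\mathrm{d}P(x,y),\qquad
\sigma(f)=\Big(\int\ell(y,f(x))^2\,\mathrm{d}P(x,y)\Big)^{1/2}.
\]
These quantities are random when $f$ depends on data. We write $\pto$ for convergence in probability and $a_+$ for $\max\{a,0\}$, and we set $1/\infty=0$.

\section{Cross-validation under a second moment}\label{sec:cv}

\subsection{The selection rule}

Split $\cD_n$ at random into $\ntr$ training and $\nte$ test observations. Let $\hf^\xi$, $\xi\in\Xi$, be finitely many predictors built from the training observations and from auxiliary randomness independent of the data. Write $R_\xi=R(\hf^\xi)$.

Fix $1\le B\le\nte$ and divide the test indices into disjoint blocks $S_1,\dots,S_B$, each of size at least $\lfloor\nte/B\rfloor$. Average the loss of $\hf^\xi$ over each block, and let $\hR_\xi$ be a median of these averages. Thus at least $B/2$ of them are at most $\hR_\xi$, and at least $B/2$ are at least $\hR_\xi$. The selected predictor is
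\[
\fcv=\hf^{\hxi},\qquad \hxi\in\operatorname*{arg\,min}_{\xi\in\Xi}\hR_\xi .
\]
The two options in Algorithm~1 of PKWR are $B=1$, the plain average, and $B=\lceil8\log(|\Xi|n^A)\rceil$ for a constant $A>0$, the median of means.

Let $\cF$ be the $\sigma$-field generated by the split, the blocks, the training observations and the auxiliary randomness. Given $\cF$, the candidates are fixed and the test observations are i.i.d.\ with law $P$.

\subsection{An oracle risk inequality}

For $c>0$ define
\[
\kappa(c)=\max_{\xi\in\Xi}\frac{\sigma(\hf^\xi)}{c+R_\xi},
\]
with $\kappa(c)=\infty$ if some $\sigma(\hf^\xi)$ is infinite.

\begin{proposition}[Normalized oracle inequality]\label{prop:oracle}
For every $c>0$, on the event $\{\kappa(c)<\infty\}$,
\begin{equation}\label{eq:oracle}
\EE\left[\frac{R(\fcv)-\min_\xi R_\xi}{c+R(\fcv)}\;\middle|\;\cF\right]
\le5\,\kappa(c)\sqrt{\frac{B+\log|\Xi|}{\nte}} .
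\end{equation}
\end{proposition}

\begin{corollary}[Asymptotic form]\label{cor:oracle}
Let $c_n>0$ be deterministic. If $B+\log|\Xi|=O(\log n)$ and $\kappa(c_n)\sqrt{\log n/\nte}\pto0$, then
\[
c_n+R(\fcv)=(1+o_p(1))\Big(c_n+\min_{\xi\in\Xi}R_\xi\Big).
\]
\end{corollary}

\begin{remark}[The moment parameters of PKWR]\label{rem:moments}
PKWR let $\hsigma_\xi$ bound the $\psi_1$ norm of the loss of $\hf^\xi$; for the median of means they also allow its $L_2$ norm. Here $\|L\|_{\psi_1}=\inf\{C>0:\EE e^{L/C}\le2\}$ for $L\ge0$. They put $\hsigma_\Xi=\max_\xi\hsigma_\xi$ and $\hkappa_\Xi=\max_\xi\hsigma_\xi/R_\xi$. Since $e^x\ge1+x^2/2$ for $x\ge0$, in either case $\sigma(\hf^\xi)\le\sqrt2\,\hsigma_\xi$. Hence
\begin{equation}\label{eq:moments}
\kappa(c)\le\sqrt2\,\min\{\hsigma_\Xi/c,\ \hkappa_\Xi\}.
\end{equation}
So $\kappa(1)=O_p(1)$ under their additive condition (O1), which requires $\hsigma_\Xi=O_p(1)$, and also under their multiplicative condition (O2), which is $\hkappa_\Xi=O_p(1)$.
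\end{remark}

\section{Application 1: The zero-step procedure}\label{sec:zero}

\subsection{Formal description}

A base procedure $\tf$ maps a dataset $\cD$ to a predictor $\tf(\cdot;\cD)$. Fix $\nu\in(0,1)$ and an integer $M\ge1$, and set
\[
h=\lfloor n^\nu\rfloor,\qquad K=\lceil\ntr/h-2\rceil,\qquad
\Xi=\{1,\dots,K\},\qquad n_\xi=\ntr-\xi h .
\]
For each $\xi\in\Xi$, draw random subsets $\cD^{\xi,1},\dots,\cD^{\xi,M}$ of size $n_\xi$ from the training set, choosing the indices independently of the data. The candidates are
\[
\hf^\xi=\frac1M\sum_{j=1}^M\tf(\cdot;\cD^{\xi,j}).
\]
The zero-step predictor $\fzs$ is the one selected as in Section~\ref{sec:cv}, with $B=O(\log n)$. This is Algorithm~2 of PKWR, with either of their risk estimators.

\subsection{Risk behavior under proportional asymptotics}

We make the following assumptions.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
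\item\label{a:sizes} $p/n\to\gamma\in(0,\infty)$, $\nte=o(n)$ and $\log n=o(\nte)$.
\item\label{a:convex} Either $M=1$, or $\ell$ is convex in its second argument.
\item\label{a:moment} $\kappa(1)\sqrt{\log n/\nte}\pto0$.
\end{enumerate}

\begin{theorem}[Monotonization by the zero-step procedure]\label{thm:main}
Assume \ref{a:sizes}--\ref{a:moment}. Let $\Rdet$ be a function with values in $[0,\infty]$ whose minimum $r$ over $[\gamma,\infty]$ is finite and attained at a point $\phi$. Suppose that, for datasets $\cD_{k_n}$ of $k_n$ i.i.d.\ observations from $P$,
\begin{equation}\label{eq:profile}
R(\tf(\cdot;\cD_{k_n}))\pto r\qquad\text{whenever $k_n\to\infty$ and $p/k_n\to\phi$.}
\end{equation}
\begin{enumerate}[label=\rm(\alph*)]
\item Then $(R(\fzs)-r)_+\pto0$.
\item Suppose also that $M=1$, that $\Rdet$ is lower semicontinuous at $\gamma$, and that
\begin{equation}\label{eq:uniform}
\max_{\xi\in\Xi}\left|\frac{R(\tf(\cdot;\cD^{\xi,1}))}{\Rdet(p/n_\xi)}-1\right|\pto0 .
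\end{equation}
Then $R(\fzs)\pto r$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original hypotheses]\label{rem:compare}
Part (a) contains Theorem~3.11 of PKWR. Their profile is proper and lower semicontinuous on $[\gamma,\infty]$, so it attains a finite minimum. They assume \eqref{eq:profile} at every minimizer, and either of (O1) and (O2) gives \ref{a:moment} by Remark~\ref{rem:moments}. We do not need their continuity at the minimizers, their lower bound on the risk, or the exponential moment they require for the plain average.

The test sizes in \ref{a:sizes} are the ones they work with (see their Remark~2.13). Their proof also uses $\log n=o(\nte)$, and Example~\ref{ex:test} shows that this cannot be omitted.

Part (b) is their Remark~3.12, and \eqref{eq:uniform} is their assumption (DETPA-0*). Semicontinuity is used only to cover grid ratios $p/n_\xi$ that fall slightly below $\gamma$.
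\end{remark}

\begin{remark}[Heavy-tailed regression]
Take squared loss and a base procedure that returns linear predictors. If $\|Y-X^\top\beta\|_{L_4}\le\tau\|Y-X^\top\beta\|_{L_2}<\infty$ for all $\beta$, then $\kappa(1)\le\tau^2$. So for bounded $\tau$ the plain test average suffices. Under such a condition, Theorem~2.22 of PKWR calls for the median of means.
\end{remark}

\subsection{Risk behavior under general asymptotics}

The freedom to choose $c$ also gives Theorem~3.4 of PKWR, in which the dimension is unrestricted and the risk may tend to zero.

\begin{theorem}[Relative form]\label{thm:general}
Assume \ref{a:convex}. Let $\rho_{n,\xi}>0$, $\xi\in\Xi$, be deterministic numbers with minimum $r_n=\rho_{n,\xi_n}$. Suppose that
\[
R(\tf(\cdot;\cD^{\xi_n,1}))/r_n\pto1
\qquad\text{and}\qquad
\kappa(r_n)\sqrt{\log n/\nte}\pto0 .
\]
Then $(R(\fzs)/r_n-1)_+\pto0$. If also $M=1$ and $\max_\xi|R_\xi/\rho_{n,\xi}-1|\pto0$, then $R(\fzs)/r_n\pto1$.
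\end{theorem}

By \eqref{eq:moments}, the condition on $\kappa(r_n)$ holds if $\hsigma_\Xi=O_p(1)$ and $r_n\sqrt{\nte/\log n}\to\infty$, which is (O1) in full. It also holds under (O2) when $\log n=o(\nte)$.

\subsection{Two assumptions that cannot be omitted}

In both examples $X$ is uniform on $[0,1]^p$, $Y$ is an independent uniform sign, the loss is squared error, $p=n$ and $M=B=1$. All predictors take values in $[-1,1]$, so losses are at most $4$ and risks are at least $1$. Section~\ref{sec:proof-examples} verifies the claims.

\begin{example}[Equality can fail without uniformity]\label{ex:uniform}
Given $k$ observations, add up their first features. Return the constant $0$ if the fractional part of the sum is below $1/\log(k+2)$, and the constant $1$ otherwise. The risk converges in probability to $\Rdet\equiv2$ at every aspect ratio. Yet $R(\fzs)\pto1$ under \ref{a:sizes}. Thus the two-sided limit displayed in the informal Theorem~1.1 of PKWR needs a further assumption on the base procedure, such as the one in their Remark~3.12.
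\end{example}

\begin{example}[A logarithmic test set is too small]\label{ex:test}
Let $s_k(x)=\pm1$ encode the $k$th binary digit of the first feature, and let $a(\zeta)=\min\{1,|\zeta-1|\}$. Given $k$ observations, return $a(p/k)\,s_k$. The risk is exactly $\Rdet(p/k)$, where $\Rdet=1+a^2$ is continuous with minimum $1$ at $\gamma=1$. If $\nte=\lfloor\frac{1-\nu}{2}\log_2n\rfloor$, then $R(\fzs)\pto2$.
\end{example}

\section{Application 2: The one-step procedure}\label{sec:one}

\subsection{Formal description}

For disjoint datasets $\cD'$ and $\cD''$, let $\tf(\cdot;\cD',\cD'')$ be the sum of $\tf(\cdot;\cD')$ and the minimum $\ell_2$-norm least squares fit to its residuals on $\cD''$. With $h$ and $K$ as before, take
\[
\Xi=\{(\xi_1,\xi_2):1\le\xi_2<\xi_1\le K\}.
\]
The candidate with index $(\xi_1,\xi_2)$ averages $M$ such predictors. Each uses a random pair of disjoint training subsets of sizes $\ntr-\xi_1h$ and $\xi_2h$. Selecting as in Section~\ref{sec:cv}, with $B=O(\log n)$, gives the one-step predictor $\fos$ (Algorithm~3 of PKWR).

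\subsection{Risk behavior under proportional asymptotics}

\begin{theorem}[Monotonization by the one-step procedure]\label{thm:onestep}
Assume \ref{a:sizes}--\ref{a:moment} for these candidates. Let $\phi_1,\phi_2\in(0,\infty]$ satisfy $1/\phi_1+1/\phi_2\le1/\gamma$, and let $r<\infty$. Suppose that $R(\tf(\cdot;\cD',\cD''))\pto r$ whenever $\cD',\cD''$ are independent i.i.d.\ samples from $P$ whose sizes tend to infinity and satisfy $(p/|\cD'|,\,p/|\cD''|)\to(\phi_1,\phi_2)$. Then
\[
(R(\fos)-r)_+\pto0 .
\]
\end{theorem}

Taking $(\phi_1,\phi_2)$ to minimize the two-sample risk profile under the constraint gives Theorem~4.4 of PKWR.

\section{Discussion}\label{sec:discussion}

The upper bounds use three facts about the family of candidates: it has polynomial size, its losses satisfy a second moment condition, and it contains one good member. Convergence of the risk is needed for that member alone, so peaks of the profile elsewhere require no separate treatment.

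\paragraph{What is not reproved.}
PKWR also obtain finite-sample oracle inequalities with failure probability $n^{-A}$, and they verify the profile assumption for the minimum $\ell_2$- and $\ell_1$-norm least squares procedures. The monotonization theorems do not depend on these results, and we do not reprove them. In particular, \eqref{eq:oracle} is a bound in expectation.

\paragraph{Exact risk with bagging.}
For $M>1$ we obtain an upper bound only, as PKWR do. Jensen's inequality discards the gain from averaging; see \citet{pdk} for an analysis of that gain.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\renewcommand{\theHsection}{S.\arabic{section}}
\renewcommand{\theHequation}{E.\arabic{equation}}
\begin{center}
{\Large\bf Supplement}
\end{center}

\section{Proofs for cross-validation}\label{sec:proofs-cv}

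\subsection{Proof of Proposition~\ref{prop:oracle}}

All expectations in this proof are conditional on $\cF$. Write $\kappa=\kappa(c)$ and $m=\nte$, and let $\xi^\star$ minimize $R_\xi$. For a non-empty set $S$ of test indices define
\[
D_{\xi,S}=\frac1{|S|}\sum_{i\in S}\frac{R_\xi-\ell(Y_i,\hf^\xi(X_i))}{c+R_\xi},
\qquad
D_\xi=\frac{R_\xi-\hR_\xi}{c+R_\xi}.
\]
Then $D_\xi$ is a median of $D_{\xi,S_1},\dots,D_{\xi,S_B}$. Every block has size at least $\lfloor m/B\rfloor\ge m/(2B)$.

Since $\hR_\hxi\le\hR_{\xi^\star}$ and $R_\hxi\ge R_{\xi^\star}$,
\begin{equation}\label{eq:basic}
\frac{R_\hxi-R_{\xi^\star}}{c+R_\hxi}
\le\frac{R_\hxi-\hR_\hxi}{c+R_\hxi}+\frac{\hR_{\xi^\star}-R_{\xi^\star}}{c+R_\hxi}
\le\max_{\xi\in\Xi}D_\xi+|D_{\xi^\star}| .
\end{equation}

\paragraph{The best candidate.}
At least half of the blocks satisfy $|D_{\xi^\star,S_b}|\ge|D_{\xi^\star}|$. Each $D_{\xi^\star,S_b}$ has mean zero and variance at most $\kappa^2/|S_b|$. Therefore
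\begin{equation}\label{eq:best}
\EE D_{\xi^\star}^2\le\frac2B\sum_{b=1}^B\EE D_{\xi^\star,S_b}^2\le\frac{4B\kappa^2}{m},
\qquad\text{so}\qquad
\EE|D_{\xi^\star}|\le2\kappa\sqrt{\frac Bm}.
\end{equation}

\paragraph{All candidates.}
Let $\cS$ be the family of unions of at least $B/2$ blocks. It has at most $2^B$ members, each of size at least $m/4$. Pooling the blocks with $D_{\xi,S_b}\ge D_\xi$ shows that $D_\xi\le\max_{S\in\cS}D_{\xi,S}$.

The variable $W=\ell(Y_i,\hf^\xi(X_i))/(c+R_\xi)$ is non-negative and has $\EE W^2\le\kappa^2$. Because $e^{-x}\le1-x+x^2/2$ for $x\ge0$, every $t>0$ satisfies
\[
\EE e^{t(\EE W-W)}\le e^{t\EE W}\big(1-t\EE W+t^2\kappa^2/2\big)\le e^{t^2\kappa^2/2}.
\]
Take $t=\lambda/|S|$ and multiply over $i\in S$. This gives $\EE e^{\lambda D_{\xi,S}}\le e^{2\lambda^2\kappa^2/m}$ for all $\lambda>0$ and $S\in\cS$. By Jensen's inequality,
\[
\EE\max_{\xi\in\Xi}D_\xi
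\le\frac1\lambda\log\sum_{\xi\in\Xi}\sum_{S\in\cS}\EE e^{\lambda D_{\xi,S}}
\le\frac{B+\log|\Xi|}{\lambda}+\frac{2\lambda\kappa^2}{m}.
\]
The infimum of the right side over $\lambda>0$ is $\sqrt8\,\kappa\sqrt{(B+\log|\Xi|)/m}$. Insert this and \eqref{eq:best} into \eqref{eq:basic}, and note that $2+\sqrt8<5$. \qed

\subsection{Proof of Corollary~\ref{cor:oracle}}

Let $Z=1-(c_n+\min_\xi R_\xi)/(c_n+R(\fcv))$, and set $Z=1$ on the event $\{\kappa(c_n)=\infty\}$, whose probability tends to zero. Then $0\le Z\le1$, and $\EE[Z\mid\cF]\pto0$ by \eqref{eq:oracle}. Bounded convergence gives $\EE Z\to0$, so $Z\pto0$. \qed

\section{Proofs for the zero-step procedure}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\paragraph{Part (a).}
By the definition of $K$ and by \ref{a:sizes}, we have $K\to\infty$, $Kh/n\to1$, and $n_\xi>h$ for all $\xi\in\Xi$. Choose the deterministic index
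\[
\xi_n=\max\{1,\lceil(1-\gamma/\phi)K\rceil\}\in\Xi .
\]
Then $n_{\xi_n}\to\infty$ and $n_{\xi_n}/n\to\gamma/\phi$. Hence $p/n_{\xi_n}\to\phi$, also when $\phi=\infty$. Each $\cD^{\xi_n,j}$ is an i.i.d.\ sample of size $n_{\xi_n}$, and $M$ is fixed. So \ref{a:convex} and \eqref{eq:profile} give
\begin{equation}\label{eq:jensen}
\min_{\xi\in\Xi}R_\xi\le R_{\xi_n}\le\frac1M\sum_{j=1}^MR(\tf(\cdot;\cD^{\xi_n,j}))\pto r .
\end{equation}
Since $|\Xi|\le n$, Corollary~\ref{cor:oracle} applies with $c_n=1$. It yields
\[
1+R(\fzs)\le(1+o_p(1))(1+r+o_p(1))=1+r+o_p(1).
\]

\paragraph{Part (b).}
Fix $\varepsilon>0$. By the definition of $r$ and lower semicontinuity at $\gamma$, there is $\delta>0$ such that $\Rdet(\zeta)>r-\varepsilon$ at all points $\zeta>\gamma-\delta$ of its domain. For large $n$ we have $p/n_\hxi\ge p/n>\gamma-\delta$. Hence \eqref{eq:uniform} gives
\[
R(\fzs)=(1+o_p(1))\,\Rdet(p/n_\hxi)\ge r-\varepsilon-o_p(1).
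\]
Together with part (a), this proves the claim. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

The two inequalities in \eqref{eq:jensen}, with the present $\xi_n$, give $\min_\xi R_\xi\le(1+o_p(1))r_n$. Corollary~\ref{cor:oracle} with $c_n=r_n$ then gives $r_n+R(\fzs)\le(2+o_p(1))r_n$, which is the first claim. Under the uniform assumption, $R(\fzs)=(1+o_p(1))\rho_{n,\hxi}\ge(1-o_p(1))r_n$. \qed

\subsection{Verification of Examples~\ref{ex:uniform} and~\ref{ex:test}}\label{sec:proof-examples}

In both examples $R(f)=1+\int f(x)^2\,\mathrm{d}P$ and $\kappa(1)\le2$.

\paragraph{Example~\ref{ex:uniform}.}
The fractional part is uniform on $[0,1)$. So the risk on $k$ observations is $1$ with probability $1/\log(k+2)$ and is $2$ otherwise, which gives $\Rdet\equiv2$.

Condition on the index sets of the $K$ subsamples. Of any two, the larger contains an observation missing from the smaller. Given all the other observations, the fractional part of the larger is uniform and that of the smaller is fixed. The $K$ fractional parts are therefore pairwise independent. The number of candidates with risk $1$ thus has mean at least $K/\log(n+2)\to\infty$ and variance at most its mean. By Chebyshev's inequality $\min_\xi R_\xi\pto1$, and Corollary~\ref{cor:oracle} gives $R(\fzs)\pto1$.

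\paragraph{Example~\ref{ex:test}.}
The number of candidates with $n_\xi\le n/2$ is of order $n^{1-\nu}$, and all of them have $a(p/n_\xi)=1$. The binary digits of the test features are independent fair bits, independent of the responses. So these candidates match all test responses independently of one another, each with probability $2^{-\nte}\ge n^{-(1-\nu)/2}$. With probability tending to one, some candidate therefore has test error zero. The selected candidate then has test error zero too. This forces $a(p/n_\hxi)=1$, and so $R(\fzs)=2$. \qed

\section{Proof for the one-step procedure}

\subsection{Proof of Theorem~\ref{thm:onestep}}

Put $a_i=\gamma/\phi_i$, so that $a_2\le1-a_1$, and choose
\[
\xi_1=\max\{2,\lceil(1-a_1)K\rceil\},\qquad
\xi_2=\max\{1,\lfloor a_2K\rfloor-1\}.
\]
Then $1\le\xi_2<\xi_1\le K$ once $K\ge2$. The two sample sizes $\ntr-\xi_1h$ and $\xi_2h$ are at least $h$, and after division by $n$ they converge to $a_1$ and $a_2$. Their aspect ratios therefore converge to $(\phi_1,\phi_2)$. Disjoint subsets whose indices are chosen independently of the data are independent i.i.d.\ samples. As in \eqref{eq:jensen}, it follows that $\min_\xi R_\xi\le r+o_p(1)$. Since $|\Xi|\le n^2$, Corollary~\ref{cor:oracle} with $c_n=1$ completes the proof. \qed

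\end{document}
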